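\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\env}{\mathrm{env}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Coloring the distance graphs with sets of full outer measure\footnote{2020 AMS subject classification 03E15, 03E55, 28A05, 52C10.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every set $X\subset\R^n$ can be partitioned into countably many sets, each of which has the same outer measure as $X$ and contains no two points at rational distance. This answers a question of Komj\'ath in all dimensions.
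\end{abstract}

\section{Introduction}

For $n\geq 1$, write $\Delta_n$ for the graph on $\R^n$ in which two distinct points are adjacent when their Euclidean distance is rational. A theorem of Komj\'ath \cite{komjath:decomposition} says that $\Delta_n$ can be colored with countably many colors. Consequently, every set of positive outer measure contains a $\Delta_n$-anticlique of positive outer measure. Komj\'ath \cite{komjath:survey} asked whether such an anticlique can be found with no loss of outer measure at all.

\begin{question}
\label{mainquestion}
Does every set $X\subset\R^n$ have a subset of the same Lebesgue outer measure in which no two distinct points are at rational distance?
\end{question}

\noindent Under the Continuum Hypothesis, an easy diagonalization gives a positive answer. In ZFC, Kumar \cite{kumar} settled the case $n=1$, where the graph is a disjoint union of countable cliques. Kumar and Shelah \cite{kumarshelah} then showed that every partition of a set of reals into countable pieces has a transversal of full outer measure. For $n\geq 2$, every point has continuum many neighbors and these theorems do not apply. To my knowledge, the question has remained open in all these dimensions. I answer it in a form which also strengthens the coloring theorem.

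\begin{theorem}
\label{maintheorem}
Let $n\geq 1$. Every set $X\subset\R^n$ has a partition into countably many $\Delta_n$-anticliques, each of the same Lebesgue outer measure as $X$.
\end{theorem}

\noindent The same holds for any countable set of positive distances, and for many other algebraic graphs (Theorem~\ref{coloringtheorem}).

The geometric part of the proof resembles an argument which Zapletal \cite{zapletal} used to separate the chromatic numbers of $\Delta_3$ and $\Delta_4$ in choiceless set theory. He measures the independence of two generic extensions with complete bipartite graphs. An edge between the extensions, together with several independent copies of its endpoints, yields a biclique which the geometry forbids; partial colorings on the two sides can therefore be amalgamated. His coloring argument stops at dimension three, because $\Delta_4$ contains large bicliques. Here, fields take the place of generic extensions, and the forbidden biclique is a star $K_{1,n+1}$ with independent leaves. This configuration is impossible in every dimension. As a result, countably many sets can be made pairwise independent without any loss of outer measure (Theorem~\ref{refinementtheorem}), and anticliques can then be amalgamated.

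The measure-theoretic part belongs to the line of work of Gitik and Shelah \cite{gitikshelah,gitikshelah2} and Kumar and Shelah \cite{kumarshelah} on which forcings can be quotients by a $\sigma$-ideal; see also \cite[Sections 547--548]{fremlin}. The version required here concerns maps with uncountable fibers. I derive it in full from the Gitik--Shelah theorem.

The argument has four steps. Section~\ref{genericitysection} introduces the independence notion and extracts a finite bound from the absence of stars. Section~\ref{idealsection} proves the theorem on $\sigma$-ideals. The two are combined in Section~\ref{preservationsection} to give theorems on preservation of outer measure. Section~\ref{examplesection} applies these to graphs and concludes the proof of Theorem~\ref{maintheorem}.

Everything is proved in ZFC, and the dimension $n$ is fixed. The letter $\M$ denotes the Lebesgue measure algebra of $\R^n$, and $\mu$ is a probability measure with the same null sets as Lebesgue measure. The algebra $\M$ is complete, c.c.c., and separable in the metric $\mu(E\mathbin{\triangle}E')$. For $S\subset\R^n$, the \emph{envelope} $\env(S)$ is the least element of $\M$ which contains $S$ up to a null set. The envelope of a countable union is the supremum of the envelopes. A set $Y\subset X$ is \emph{full in $X$} if $\env(Y)=\env(X)$. In that case, $X$ and $Y$ have the same outer measure.

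\section{An algebraic version of mutual genericity}
\label{genericitysection}

All fields below are subfields of $\R$, and $\td$ stands for transcendence degree.

\begin{definition}
Let $F$ be a field.
\begin{enumerate}
\item For $x\in\R^n$ put $\dim(x/F)=\td(F(x)/F)$. The point $x$ is \emph{generic over $F$} if $\dim(x/F)=n$.
\item Points $x,y\in\R^n$ are \emph{mutually generic over $F$} if their $2n$ coordinates are algebraically independent over $F$.
\item Finitely generated extensions $F_0,\dots,F_m$ of $F$ are \emph{mutually transcendental over $F$} if the transcendence degree of their compositum over $F$ is $\sum_i\td(F_i/F)$.
\end{enumerate}
\end{definition}

\noindent If $F$ is countable, the points which are not generic over $F$ lie in countably many proper algebraic sets, so they form a null set.

\begin{proposition}
\label{starproposition}
Let $F_0,\dots,F_n$ be mutually transcendental over $F$. A point $x\in\R^n$ generic over $F$ is generic over at least one of the fields $F_i$.
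\end{proposition}

\begin{proof}
Suppose not, and write $d_i=\td(F_i/F)$. For each $i\leq n$,
\[\td(F_i(x)/F(x))=d_i+\dim(x/F_i)-n\leq d_i-1.\]
The field generated by $x$ and all the $F_i$ then has transcendence degree at most $n+\sum_{i\leq n}(d_i-1)<\sum_{i\leq n}d_i$ over $F$. This contradicts mutual transcendence.
\end{proof}

\noindent In particular, $\Delta_n$ contains no copy of $K_{1,n+1}$ whose center is generic over $F$ and whose leaves generate mutually transcendental fields over $F$. The next proposition turns this into a bound on the number of essentially different ways in which a point can have a neighbor.

\begin{definition}
Let $L$ be a field, let $T$ be a transcendence basis of $\R$ over $L$, and let $x\in\R^n$ be generic over $L$. A \emph{root} of $x$ is an inclusion-minimal finite set $u\subset T$ such that $x$ is not generic over $L(u)$.
\end{definition}

\noindent Every root is nonempty.

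\begin{proposition}
\label{rootproposition}
For every $s\geq 1$, a point generic over $L$ has at most $s\cdot s!\cdot n^s$ roots of cardinality at most $s$.
\end{proposition}

\begin{proof}
Otherwise, for some $r\leq s$ the point $x$ has more than $r!\,n^r$ roots of cardinality $r$. By the sunflower lemma of Erd\H os and Rado \cite{erdosrado}, among them there are distinct roots $u_0,\dots,u_n$ whose pairwise intersections all equal the same set $c$. This set is a proper subset of a root, so $x$ is generic over $L(c)$. The sets $u_i\setminus c$ are pairwise disjoint, so the fields $L(u_i)$ are mutually transcendental over $L(c)$. The point $x$ is generic over none of them, contrary to Proposition~\ref{starproposition}.
\end{proof}

\begin{example}
The bound must depend on $s$, even in the plane. Suppose that $t_0,\dots,t_s$ are distinct elements of $T\cap(0,1)$, and let $x$ be the sum of the unit vectors $(t_i,\sqrt{1-t_i^2})$ for $i\leq s$. Each of the $s+1$ subsets of $\{t_0,\dots,t_s\}$ of cardinality $s$ is a root of $x$.
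\end{example}

\section{Saturated ideals}
\label{idealsection}

Call a map $e\colon\power(\Omega)\to\M$ \emph{additive} if $e(\emptyset)=0$ and $e$ sends countable unions to suprema. The example to keep in mind is $e(Z)=\env(g^{-1}Z)$, where $g$ is any function from a subset of $\R^n$ to $\Omega$.

\begin{theorem}
\label{idealtheorem}
Let $\Omega$ be a set of cardinality at most $2^{\aleph_0}$. Let $I$ be a $\sigma$-ideal on $\Omega$ which contains all singletons but not $\Omega$. Let $e_k\colon\power(\Omega)\to\M$ for $k\in\omega$ be additive maps. Then there is a set $Z\subset\Omega$ such that $Z\notin I$ and $e_k(\Omega\setminus Z)=e_k(\Omega)$ for all $k\in\omega$.
\end{theorem}

\noindent The proof occupies the whole section and relies on three published results.

A complete c.c.c.\ Boolean algebra is \emph{weakly distributive} if for all partitions of unity $\{a_{mv}\colon v\in\omega\}$, $m\in\omega$, and every $a\neq 0$, there is $f\in\omega^\omega$ such that $a\wedge\bigwedge_m\bigvee_{v\leq f(m)}a_{mv}\neq 0$. A subset of a Boolean algebra has \emph{positive intersection number} if there is $\delta>0$ such that every finite sequence of $m$ of its elements has a subsequence of length at least $\delta m$ with nonzero meet.

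\begin{fact}
\label{facts}
\begin{enumerate}
\item \textup{(Gitik--Shelah \cite{gitikshelah})} If $J$ is a $\sigma$-ideal on a set $\kappa$, then $\power(\kappa)/J$ is isomorphic neither to the Lebesgue measure algebra nor to the Cohen algebra, that is, the atomless complete algebra with a countable dense subset.
\item \textup{(Kelley \cite{kelley})} Suppose that a complete c.c.c.\ algebra is weakly distributive, and that its nonzero elements form a countable union of sets with positive intersection number. Then it carries a strictly positive $\sigma$-additive probability measure.
\item \textup{(Maharam \cite{maharam})} An atomless probability algebra is either isomorphic to the Lebesgue measure algebra, or it contains uncountably many independent elements of relative measure $1/2$ below some nonzero element.
\end{enumerate}
\end{fact}

\subsection{The reduction}

\begin{proposition}
\label{reductionproposition}
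Suppose that Theorem~\ref{idealtheorem} fails. Then there are an uncountable cardinal $\kappa$, a proper $\kappa$-complete ideal $J$ on $\kappa$ containing all singletons, and maps $e_k\colon\A\to\M$ for $k\in\omega$, where $\A=\power(\kappa)/J$, such that
\begin{enumerate}
\item $\A$ is c.c.c., complete, and atomless;
\item each $e_k$ preserves all suprema;
\item for every nonzero $a\in\A$ there is $k$ such that $e_k(\lnot a)\neq e_k(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Omega$, $I$, and $\bar e_k$ for $k\in\omega$ form a counterexample. Let $\kappa$ be the least cardinal such that some union of $\kappa$ elements of $I$ is not in $I$. Then $\aleph_0<\kappa\leq 2^{\aleph_0}$, and $I$ is $\kappa$-complete. Choose pairwise disjoint sets $W_\alpha\in I$ for $0<\alpha<\kappa$ whose union is not in $I$. Let $\pi\colon\Omega\to\kappa$ take the value $\alpha$ on $W_\alpha$ and the value $0$ elsewhere. Put
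\[J=\{B\subset\kappa\colon\pi^{-1}(B\setminus\{0\})\in I\},\qquad \hat e_k(B)=\bar e_k(\pi^{-1}B).\]
The ideal $J$ is proper and $\kappa$-complete, and it contains all singletons. The maps $\hat e_k$ are additive. Since we started with a counterexample, for each $B\notin J$ there is $k$ such that the element $\hat h_k(B)=\hat e_k(\kappa)-\hat e_k(\kappa\setminus B)$ is nonzero.

For disjoint sets $B,B'$, the elements $\hat h_k(B)$ and $\hat h_k(B')$ are disjoint. As $\M$ is c.c.c., there is no uncountable disjoint family of sets outside $J$. Thus $\A$ is c.c.c., and being $\sigma$-complete, it is complete. An atom would give a countably complete nonprincipal ultrafilter on $\kappa\leq 2^{\aleph_0}$, which is impossible. This proves (1).

Define $e_k([B])=\bigwedge_{W\in J}\hat e_k(B\setminus W)$. This depends only on the class $[B]\in\A$. Since $\M$ is c.c.c.\ and $J$ is a $\sigma$-ideal, the infimum is attained, and a single set $W$ attains it for any countably many given pairs $\langle k,B\rangle$. It follows that $e_k$ preserves countable suprema. As $\A$ is c.c.c., (2) follows.

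For (3), fix $W\in J$ such that $e_k(1)=\hat e_k(\kappa\setminus W)$ for all $k$. Represent $a\neq 0$ by a set $B$ disjoint from $W$, and choose $k$ such that $E=\hat h_k(B)\neq 0$. Then $E\leq\hat e_k(B)\leq e_k(1)$. On the other hand, $E$ is disjoint from $\hat e_k(\kappa\setminus B)\geq e_k(\lnot a)$.
\end{proof}

\subsection{The analysis of the quotient}

Fix objects as in Proposition~\ref{reductionproposition}. I will derive a contradiction. Put $h_k(a)=e_k(1)-e_k(\lnot a)$. The maps $h_k$ preserve infima of nonempty sets, $h_k(0)=0$, and $h_k(a)\leq e_k(a)$. Every nonzero $a$ has $h_k(a)\neq 0$ for some $k$. Directly from the definition,
\begin{equation}
\label{meet}
h_k(a)\wedge e_k(a')\neq 0\quad\text{implies}\quad a\wedge a'\neq 0.
\end{equation}
For a statement $\phi(\alpha)$ about ordinals $\alpha<\kappa$, the symbol $[\phi]$ denotes the class of $\{\alpha\colon\phi(\alpha)\}$ in $\A$.

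\begin{proposition}
\label{distributiveproposition}
The algebra $\A$ is not weakly distributive.
\end{proposition}

\begin{proof}
Suppose that it is. For $k\in\omega$ and rational $\delta>0$, consider the set $\{a\colon\mu(h_k(a))\geq\delta\}$. Given $m$ of its elements, integration shows that the $h_k$-images of at least $\delta m$ of them have nonzero meet. These elements themselves then have nonzero meet. So each of these countably many sets has positive intersection number, and $\A$ is a measure algebra by Fact~\ref{facts}(2).

By Fact~\ref{facts}(1) and (3), there are nonzero elements $a_\xi\in\A$ for $\xi\in\omega_1$ such that any infinitely many of them have zero meet. Passing to an uncountable subfamily, assume that for a single $k$ all the elements $E_\xi=h_k(a_\xi)$ are nonzero. Since $\M$ is separable, there are $\xi$ and distinct indices $\xi_i$ for $i\in\omega$ such that $\sum_i\mu(E_\xi\mathbin{\triangle}E_{\xi_i})<\mu(E_\xi)$. Then $h_k(\bigwedge_ia_{\xi_i})=\bigwedge_iE_{\xi_i}\neq 0$, a contradiction.
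\end{proof}

Call a family $F\subset\omega^\omega$ \emph{matching} if every function in $\omega^\omega$ agrees with some member of $F$ at infinitely many places. Let $\lambda$ be the least cardinality of a matching family. (By \cite{bartoszynski} this is the least cardinality of a nonmeager set, but that is not needed.) The plan is to exclude each of the cases $\lambda<\kappa$, $\lambda>\kappa$, and $\lambda=\kappa$.

\begin{proposition}
\label{lowerproposition}
$\lambda\geq\kappa$.
\end{proposition}

\begin{proof}
Suppose that $F$ is a matching family of cardinality less than $\kappa$. I will produce a countable dense subset of $\A$, contradicting Fact~\ref{facts}(1).

Let $\mathcal{D}\subset\M$ be countable and dense in the metric. For $k\in\omega$, $D\in\mathcal{D}$, and rational $\eps>0$, let $b(k,D,\eps)$ be the supremum of all $b\in\A$ such that $\mu(D-e_k(a))<\eps$ holds for every nonzero $a\leq b$. Since $e_k$ is monotone, the supremum itself has this property. It is enough to show that below any nonzero $a^*\in\A$ there is a nonzero element of the form $b(k,D,\eps)$. Choose $k$ such that $E=h_k(a^*)\neq 0$.

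First, I claim that there is a nonzero $b_0\in\A$ for which the number
\[\delta=\inf\{\mu(E\wedge e_k(a))\colon 0\neq a\leq b_0\}\]
is positive. If not, then for every $j\in\omega$ the elements $a$ with $\mu(E\wedge e_k(a))<2^{-j}$ are dense in $\A$. So $\kappa$ can be partitioned into sets $B_{ji}$ for $i\in\omega$ such that $\mu(E\wedge e_k([B_{ji}]))<2^{-j}$. For $w\in F$, let $B_w$ be the set of ordinals which belong to $B_{j,w(j)}$ for infinitely many $j$. For every $j_0$ we have $\mu(E\wedge e_k([B_w]))\leq\sum_{j\geq j_0}2^{-j}$, and so $E\wedge e_k([B_w])=0$. The sets $B_w$ cover $\kappa$, because $F$ is matching. There are fewer than $\kappa$ of them, so their classes have supremum $1$. Thus $E\wedge e_k(1)=0$, which is false. This proves the claim.

Choose a nonzero $b\leq b_0$ such that $E'=E\wedge e_k(b)$ has measure less than $5\delta/4$. For nonzero $a\leq b$, the element $E\wedge e_k(a)$ lies below $E'$ and has measure at least $\delta$. Therefore $\mu(E'-e_k(a))<\delta/4$. Choose $D\in\mathcal{D}$ with $\mu(D\mathbin{\triangle}E')<\delta/4$, and a rational $\eps$ with $\delta/2<\eps<3\delta/4$. Then $b\leq b(k,D,\eps)$, so the latter element is nonzero.

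Finally, $\mu(D\wedge E)>3\delta/4>\eps$. Hence every nonzero $a\leq b(k,D,\eps)$ satisfies $E\wedge e_k(a)\neq 0$, and it is compatible with $a^*$ by (\ref{meet}). This means that $b(k,D,\eps)\leq a^*$.
\end{proof}

The remaining two cases follow familiar patterns. An unbounded real is converted into a Cohen-like real, as in \cite{shelah}. That real is then used to build a small matching family, in the spirit of \cite{cichonpawlikowski}.

By Proposition~\ref{distributiveproposition}, there are a nonzero $a_0\in\A$ and functions $d_\alpha\in\omega^\omega$ for $\alpha<\kappa$ such that
\begin{equation}
\label{unbounded}
a_0\wedge[\forall m\ d_\alpha(m)\leq f(m)]=0\quad\text{for every }f\in\omega^\omega.
\end{equation}
Increasing the functions $d_\alpha$ if necessary, assume that they are nondecreasing. For $a\leq a_0$ put
\[U^k_m(a)=\bigwedge_{t\in\omega}e_k(a\wedge[d_\alpha(m)\geq t]).\]

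\begin{proposition}
\label{freeproposition}
\begin{enumerate}
\item For $a\leq a_0$ and $k\in\omega$, the elements $U^k_m(a)$ increase with $m$, and their supremum is $e_k(a)$.
\item For every countable set $\mathcal{C}$ of elements below $a_0$, there is $\psi\in\omega^\omega$ such that $e_k(a\wedge[\psi(d_\alpha(m))=v])\geq U^k_m(a)$ for all $a\in\mathcal{C}$ and $k,m,v\in\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
The monotonicity in (1) holds because the functions $d_\alpha$ are nondecreasing. Suppose that $E=e_k(a)-\bigvee_mU^k_m(a)$ is nonzero. For each $m$ choose $f(m)$ so large that
\[\mu(E\wedge e_k(a\wedge[d_\alpha(m)>f(m)]))<2^{-m-1}\mu(E).\]
By (\ref{unbounded}), $a$ is the supremum of the elements $a\wedge[d_\alpha(m)>f(m)]$. Their $e_k$-images therefore cover $E$, giving $\mu(E)<\mu(E)$.

For (2), build $\psi$ by finite extensions, treating the tuples $\langle a,k,m,v,j\rangle\in\mathcal{C}\times\omega^4$ one at a time. Suppose that $\psi\restriction t$ has been defined. As $t'$ grows, the elements $e_k(a\wedge[t\leq d_\alpha(m)<t'])$ increase to an element above $U^k_m(a)$. Choose $t'>t$ for which all of $U^k_m(a)$ except a part of measure less than $2^{-j}$ is covered. Let $\psi$ have the constant value $v$ on $[t,t')$.
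\end{proof}

\begin{proposition}
\label{upperproposition}
$\lambda\leq\kappa$.
\end{proposition}

\begin{proof}
Take $\psi$ as in Proposition~\ref{freeproposition}(2) for $\mathcal{C}=\{a_0\}$. I claim that the family $\{\psi\circ d_\alpha\colon\alpha<\kappa\}$ is matching. Suppose that $u\in\omega^\omega$ is eventually different from each of its members. Then for some $m_0$ the element
\[a=a_0\wedge[\forall m\geq m_0\ \psi(d_\alpha(m))\neq u(m)]\]
is nonzero. Choose $k$ such that $h_k(a)\neq 0$. As $h_k(a)\leq e_k(a_0)$, there is $m\geq m_0$ such that $h_k(a)$ meets $U^k_m(a_0)$. It then meets $e_k([\psi(d_\alpha(m))=u(m)])$ as well. By (\ref{meet}), $a$ is compatible with $[\psi(d_\alpha(m))=u(m)]$, which is absurd.
\end{proof}

\begin{proposition}
\label{equalproposition}
$\lambda\neq\kappa$.
\end{proposition}

\begin{proof}
A \emph{guess} is a pair $r=\langle m,\sigma\rangle\in\omega\times\omega^{<\omega}$. Its value at $\alpha<\kappa$ is $r(\alpha)=\sigma(d_\alpha(m))$ if this is defined, and $r(\alpha)=0$ otherwise.

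Suppose that $\lambda=\kappa$. There are only countably many guesses. So there are $\omega$-sequences $w_\beta$ of guesses, for $\beta<\kappa$, such that every $\omega$-sequence of guesses agrees with some $w_\beta$ at infinitely many places. For each $\alpha<\kappa$, the functions $j\mapsto w_\beta(j)(\alpha)$ for $\beta<\alpha$ are too few to form a matching family. Choose $y_\alpha\in\omega^\omega$ eventually different from all of them.

Apply Proposition~\ref{freeproposition}(2) to the elements $a_{jv}=a_0\wedge[y_\alpha(j)=v]$ for $j,v\in\omega$. For the resulting function $\psi$ and all $j,k,m$,
\[e_k([\psi(d_\alpha(m))=y_\alpha(j)])\geq\bigvee_vU^k_m(a_{jv}).\]
As $m$ grows, the right-hand side increases to $\bigvee_ve_k(a_{jv})=e_k(a_0)$. For fixed $m$, the left-hand side is the increasing supremum over $t$ of the elements
\[e_k([d_\alpha(m)<t\text{ and }\psi(d_\alpha(m))=y_\alpha(j)]).\]
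Thus, choosing first $m$ and then $t$ large enough, for each $j$ we find a guess $w(j)=\langle m,\psi\restriction t\rangle$ such that
\begin{equation}
\label{guess}
\mu\bigl(e_k(a_0)-e_k([w(j)(\alpha)=y_\alpha(j)])\bigr)<2^{-j}\quad\text{for all }k\leq j.
\end{equation}

Fix $\beta$ such that $w_\beta(j)=w(j)$ for infinitely many $j$. The set $\beta+1$ belongs to $J$. By the choice of the functions $y_\alpha$, there is then $j_0$ such that
\[a=a_0\wedge[\forall j\geq j_0\ w_\beta(j)(\alpha)\neq y_\alpha(j)]\neq 0.\]
Choose $k$ such that $h_k(a)\neq 0$. Choose $j\geq\max(j_0,k)$ such that $w_\beta(j)=w(j)$ and $2^{-j}<\mu(h_k(a))$. Since $h_k(a)\leq e_k(a_0)$, (\ref{guess}) and (\ref{meet}) show that $a$ is compatible with $[w_\beta(j)(\alpha)=y_\alpha(j)]$. This contradicts the definition of $a$.
\end{proof}

\noindent Propositions~\ref{lowerproposition}, \ref{upperproposition}, and~\ref{equalproposition} cannot all hold. Theorem~\ref{idealtheorem} follows.

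\section{Preservation theorems}
\label{preservationsection}

Fix a countable field $K$ for this section. The following notion describes sets whose neighbors can be deleted with no effect on outer measure.

\begin{definition}
For $C\subset\R^n$, let $N(C)$ be the set of all $x\in\R^n$ which fail to be generic over $K(y)$ for some $y\in C$. Given sets $S_l\subset\R^n$ for $l\in\omega$, say that $C$ is \emph{harmless} for these sets if $S_l\setminus N(C)$ is full in $S_l$ for every $l$.
\end{definition}

\noindent Subsets of harmless sets are harmless. Singletons are harmless, since $N(\{y\})$ is null.

\begin{theorem}
\label{covertheorem}
For any sets $S_l\subset\R^n$, $l\in\omega$, the space $\R^n$ is a countable union of sets harmless for them.
\end{theorem}

\begin{proof}
Let $H$ be the $\sigma$-ideal generated by the harmless sets, and suppose that $\R^n\notin H$. I will find a harmless set outside $H$, which is a contradiction.

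Let $T_0$ be a transcendence basis of $\R$ over $K$. For $y\in\R^n$, let $\supp(y)$ be the smallest finite set $u\subset T_0$ such that the coordinates of $y$ are algebraic over $K(u)$. Choose $s_0$ such that $\{y\colon|\supp(y)|=s_0\}\notin H$. Choose a set $c\subset T_0$ of the largest possible cardinality such that
\[C=\{y\colon|\supp(y)|=s_0\text{ and }c\subset\supp(y)\}\notin H.\]
Put $L=K(c)$, $T=T_0\setminus c$, and $s=s_0-|c|$. Since $C$ is uncountable, $s\geq 1$. For $y\in C$, list $\supp(y)\setminus c$ as $t_0(y),\dots,t_{s-1}(y)$. The maximality of $c$ gives
\begin{equation}
\label{fibers}
\{y\in C\colon t_i(y)=t\}\in H\quad\text{for all }i<s\text{ and }t\in T.
\end{equation}

Let $S'_l$ be the set of points of $S_l$ which are generic over $L$; it is full in $S_l$. Put $b=s\cdot s!\cdot n^s$. By Proposition~\ref{rootproposition}, for every $x$ generic over $L$ we can choose $g_0(x),\dots,g_{b-1}(x)\in T$ so that every root of $x$ of cardinality at most $s$ contains one of these elements.

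Now shrink the sets $C$ and $S'_l$ in $sb$ steps, one for each pair $\langle i,j\rangle\in s\times b$. Throughout, $C$ stays outside $H$ and $S'_l$ stays full in $S_l$. At the step $\langle i,j\rangle$, use the current sets to define
\[I=\{Z\subset T\colon\{y\in C\colon t_i(y)\in Z\}\in H\},\qquad e_l(Z)=\env\{x\in S'_l\colon g_j(x)\in Z\}.\]
Then $I$ is a proper $\sigma$-ideal on $T$, and it contains all singletons by (\ref{fibers}). The maps $e_l$ are additive. Theorem~\ref{idealtheorem} provides $Z\notin I$ such that $e_l(T\setminus Z)=e_l(T)$ for all $l$. Replace $C$ with $\{y\in C\colon t_i(y)\in Z\}$, and replace each $S'_l$ with $\{x\in S'_l\colon g_j(x)\notin Z\}$.

After the last step, $t_i(y)\neq g_j(x)$ holds for all $y\in C$, $x\in\bigcup_lS'_l$, $i<s$, and $j<b$. Suppose that such a point $x$ were not generic over $K(y)$. The field $K(y)$ is algebraic over $L(\supp(y)\setminus c)$, so $x$ would not be generic over the latter field either. Then $\supp(y)\setminus c$ would contain a root of $x$, and hence one of the elements $g_j(x)$. This is impossible. Therefore $S'_l\cap N(C)=\emptyset$ for every $l$, and $C$ is harmless.
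\end{proof}

\noindent A union of two harmless sets need not be harmless, so an additional argument is required to obtain large ones.

\begin{corollary}
\label{largecorollary}
Let $C\subset\R^n$ and $S_l\subset\R^n$ for $l\in\omega$ be any sets, and let $\eps>0$. There is a set $C'\subset C$, harmless for the sets $S_l$, such that $\mu(\env(C)-\env(C'))<\eps$.
\end{corollary}

\begin{proof}
Build harmless sets $\emptyset=C_0\subset C_1\subset\dots\subset C$ as follows. Given $C_j$, let $\rho_j$ be the supremum of the numbers $\mu(\env(C'))$ over all harmless sets $C'$ with $C_j\subset C'\subset C$. Choose $C_{j+1}$ among these sets so that $\mu(\env(C_{j+1}))>\rho_j-2^{-j}$. It suffices to show that $E=\env(C)-\bigvee_j\env(C_j)$ is zero.

Suppose not, and identify $E$ with a Borel representative. The set $C\cap E$ is not null. By Theorem~\ref{covertheorem}, it has a non-null subset $A$ which is harmless for the countably many sets $S_l\setminus N(C_j)$, $l,j\in\omega$. For every $j$, the set $C_{j+1}\cup A$ is then harmless for the sets $S_l$. Its envelope has measure $\mu(\env(C_{j+1}))+\mu(\env(A))$, and this exceeds $\rho_j$ when $j$ is large. This is a contradiction.
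\end{proof}

Gitik and Shelah \cite{gitikshelah2} proved that countably many sets of reals can be shrunk to pairwise disjoint sets of the same outer measures. The next theorem improves disjointness to mutual genericity.

\begin{theorem}
\label{refinementtheorem}
For any sets $S_l\subset\R^n$, $l\in\omega$, there are full subsets $Y_l\subset S_l$ such that whenever $l\neq l'$, every point of $Y_l$ is mutually generic over $K$ with every point of $Y_{l'}$.
\end{theorem}

\begin{proof}
Let $\langle l_j\colon j\in\omega\rangle$ list every natural number infinitely often. Let $S^0_l$ be the set of points of $S_l$ generic over $K$. Suppose that full subsets $S^j_l\subset S_l$ have been constructed for all $l$. By Corollary~\ref{largecorollary}, there is a set $C^j\subset S^j_{l_j}$, harmless for the sets $S^j_l$, such that $\mu(\env(S_{l_j})-\env(C^j))<2^{-j}$. Put $S^{j+1}_l=S^j_l\setminus N(C^j)$; this set is again full in $S_l$.

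The set $Y_l=\bigcup\{C^j\colon l_j=l\}$ is full in $S_l$. If $i<j$, $y\in C^i$, and $x\in C^j$, then $y$ is generic over $K$ and $x$ is generic over $K(y)$. So $x$ and $y$ are mutually generic over $K$.
\end{proof}

\section{Examples}
\label{examplesection}

The preservation theorems apply to a wide class of graphs on Euclidean spaces.

\begin{theorem}
\label{coloringtheorem}
Let $P_i(x,y)$ for $i\in\omega$ be real polynomials in $2n$ variables such that $P_i(x,x)\neq 0$ for all $i$ and all $x\in\R^n$. Let $\Gamma$ be the graph on $\R^n$ in which $x$ and $y$ are adjacent when $P_i(x,y)=0$ or $P_i(y,x)=0$ for some $i$. Every set $X\subset\R^n$ has a partition into countably many $\Gamma$-anticliques, each full in $X$.
\end{theorem}

\noindent Theorem~\ref{maintheorem} is the case of the polynomials $\|x-y\|^2-q^2$ for positive rational $q$. In the same way, one can forbid any countable set of positive distances, for example all positive algebraic ones.

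To prove Theorem~\ref{coloringtheorem}, assume that the list of polynomials is closed under exchanging $x$ and $y$. Let $K$ be a countable field containing all their coefficients. For every $y$, the polynomial $P_i(\cdot,y)$ is nonzero, because it does not vanish at $y$. Therefore
\begin{equation}
\label{edge}
\text{if $x$ and $y$ are $\Gamma$-adjacent, then $x\in N(\{y\})$.}
\end{equation}
In particular, points mutually generic over $K$ are never adjacent.

The next proposition is known. It is due to Komj\'ath \cite{komjath:decomposition} for distances and to Schmerl \cite{schmerl} in general. I include the short argument, which uses Schmerl's method.

\begin{proposition}
\label{chromaticproposition}
The graph $\Gamma$ has countable chromatic number.
\end{proposition}

\begin{proof}
Let $T$ be a transcendence basis of $\R$ over $K$. For $x\in\R^n$, choose a nonempty finite tuple $\bar t$ of distinct elements of $T$ such that the coordinates of $x$ are algebraic over $K(\bar t)$. Each coordinate is a simple root of a polynomial with coefficients in $K[\bar t]$. By the implicit function theorem, there are a product $B$ of pairwise disjoint open rational intervals containing $\bar t$, and a real analytic map $f\colon B\to\R^n$ semialgebraic over $K$, such that $f(\bar t)=x$. There are only countably many such maps. Let $f$ be the color of $x$.

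Suppose that $x=f(\bar t)$ and $y=f(\bar t')$ have the same color and $P_i(x,y)=0$. Let $B^*$ be the set of pairs $\langle\bar u,\bar u'\rangle\in B\times B$ such that $u_j=u'_j$ whenever $t_j=t'_j$. This is an open box in its free coordinates. The free coordinates of $\langle\bar t,\bar t'\rangle$ are distinct elements of $T$, so they are algebraically independent over $K$. The zero set of $P_i(f(\bar u),f(\bar u'))$ in $B^*$ is semialgebraic over $K$ and contains this point, so it contains a neighborhood of it. By analyticity, it is all of $B^*$. Evaluating at $\langle\bar t,\bar t\rangle$ gives $P_i(x,x)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coloringtheorem}]
Apply Theorem~\ref{covertheorem} with all the sets $S_l$ equal to $X$, and intersect the resulting cover with the color classes from Proposition~\ref{chromaticproposition}. This yields a partition of $X$ into anticliques $C_k$ for $k\in\omega$ such that each set $X\setminus N(C_k)$ is full in $X$.

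Next, apply Theorem~\ref{refinementtheorem} to the sets $S_{kl}=C_l\setminus N(C_k)$ for $k,l\in\omega$. Let $Y_{kl}\subset S_{kl}$ be the resulting full subsets, and put $Y_k=\bigcup_lY_{kl}$. The sets $Y_k$ have the following properties.
\begin{itemize}
\item $Y_k$ is full in $\bigcup_lS_{kl}=X\setminus N(C_k)$, and therefore in $X$.
\item The sets $Y_k$ are pairwise disjoint, since mutually generic points are distinct.
\item $Y_k$ is an anticlique. Indeed, each $Y_{kl}$ is a subset of the anticlique $C_l$, and points from different sets $Y_{kl}$ are mutually generic.
\item There are no edges between $Y_k$ and $C_k$, by (\ref{edge}).
\end{itemize}
Thus the sets $X_k=Y_k\cup(C_k\setminus\bigcup_jY_j)$ for $k\in\omega$ are anticliques, they partition $X$, and each of them is full in $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bartoszynski}
T.~Bartoszy\'nski.
Combinatorial aspects of measure and category.
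\emph{Fund. Math.} 127 (1987), 225--239.

\bibitem{cichonpawlikowski}
J.~Cicho\'n and J.~Pawlikowski.
On ideals of subsets of the plane and on Cohen reals.
\emph{J. Symbolic Logic} 51 (1986), 560--569.

\bibitem{erdosrado}
P.~Erd\H os and R.~Rado.
Intersection theorems for systems of sets.
\emph{J. London Math. Soc.} 35 (1960), 85--90.

\bibitem{fremlin}
D.~H. Fremlin.
\emph{Measure Theory, Volume 5: Set-theoretic Measure Theory}.
Torres Fremlin, Colchester.

\bibitem{gitikshelah}
M.~Gitik and S.~Shelah.
Forcings with ideals and simple forcing notions.
\emph{Israel J. Math.} 68 (1989), 129--160.

\bibitem{gitikshelah2}
M.~Gitik and S.~Shelah.
More on simple forcing notions and forcings with ideals.
\emph{Ann. Pure Appl. Logic} 59 (1993), 219--238.

\bibitem{kelley}
J.~L. Kelley.
Measures on Boolean algebras.
\emph{Pacific J. Math.} 9 (1959), 1165--1177.

\bibitem{komjath:survey}
P.~Komj\'ath.
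Set theoretic constructions in Euclidean spaces.
In J.~Pach, editor, \emph{New Trends in Discrete and Computational Geometry}, Springer, 1993, 303--325.

\bibitem{komjath:decomposition}
P.~Komj\'ath.
A decomposition theorem for $\R^n$.
\emph{Proc. Amer. Math. Soc.} 120 (1994), 921--927.

\bibitem{kumar}
A.~Kumar.
Avoiding rational distances.
\emph{Real Anal. Exchange} 38 (2012/13), 493--498.

\bibitem{kumarshelah}
A.~Kumar and S.~Shelah.
A transversal of full outer measure.
\emph{Adv. Math.} 321 (2017), 475--485.

\bibitem{maharam}
D.~Maharam.
On homogeneous measure algebras.
\emph{Proc. Nat. Acad. Sci. U.S.A.} 28 (1942), 108--111.

\bibitem{schmerl}
J.~H. Schmerl.
Avoidable algebraic subsets of Euclidean space.
\emph{Trans. Amer. Math. Soc.} 352 (2000), 2479--2489.

\bibitem{shelah}
S.~Shelah.
How special are Cohen and random forcings, i.e.\ Boolean algebras of the family of subsets of reals modulo meagre or null.
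\emph{Israel J. Math.} 88 (1994), 159--174.

\bibitem{zapletal}
J.~Zapletal.
Coloring the distance graphs in three dimensions.
arXiv preprint, March 2021.

\end{thebibliography}

\end{document}
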